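\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Lens space surgery and wrapping numbers]{Knots yielding lens spaces and the wrapping numbers of their duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Berge conjecture predicts that every integral lens space surgery on a knot in the $3$-sphere comes from a doubly primitive knot.
We show that a surgery of slope $p$ does so if and only if the dual knot lies in a Heegaard solid torus
with wrapping number at most $p$ and winding number at most $p/2$.
In particular, the conjecture holds whenever the dual knot is a closed braid with at most $p/2$ strands.
All of Berge's types are covered, and no bound on the genus, the bridge number or the tunnel number is assumed.
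\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $K$ be a knot in $S^3$ with exterior $E(K)$, and let $K(p)$ be the manifold obtained by $p$-surgery on $K$.
The core of the attached solid torus is the \textit{dual knot\/} $K^*$.
We consider the case where $K(p)$ is a lens space.
Unless $K$ is a torus knot, $p$ is then an integer \cite{CGLS}.
After taking a mirror image, we assume throughout that $p$ is an integer with $p\ge 2$.

Berge \cite{Be} showed that a doubly primitive knot yields a lens space by surgery along its surface slope.
He also showed that $(K,p)$ arises in this way if and only if $K^*$ is \textit{$1$-bridge\/},
that is, it meets each solid torus of a Heegaard splitting of $K(p)$ in a boundary parallel arc.
The Berge conjecture asserts that there are no other integral lens space surgeries.
Saito and Teragaito \cite{ST} found infinitely many pairs of knots which yield the same lens space by the same surgery,
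and asked how many knots can do so.
To answer such a question by studying Berge's examples, one needs the conjecture.

Greene \cite{Gr} proved that $K(p)$, the homology class of $K^*$ and the knot Floer homology of $K$
agree with those of a knot in Berge's list, and that the list contains all doubly primitive knots.
Thus what remains is to identify the knot itself.
This has been done for non-hyperbolic knots \cite{BL,Mo,W,Wu},
for knots of genus $g$ with $p\ge 4g-1$ by Baker \cite{Ba},
for knots of tunnel number one by Li, Moriah and Pinsky \cite{LMP},
and for knots of genus at most five by Schmalian and Sivek \cite{SS}.
Baker, Grigsby and Hedden \cite{BGH,He} and Rasmussen \cite{R} proposed to recognize $K^*$ from the fact that its knot Floer homology has rank $p$.

In this paper, we apply Floer homology to the link formed by $K^*$ and a \textit{core\/} of $K(p)$,
by which we mean the core circle of a Heegaard solid torus.
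Recall that the \textit{wrapping number\/} of a knot in a solid torus is the least number of points in which it meets a meridian disk,
and the \textit{winding number\/} is the absolute value of the algebraic intersection number.
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $K$ be a knot in $S^3$ such that $K(p)$ is a lens space.
Then the following are equivalent.
\begin{enumerate}
\item $K$ is a Berge knot, doubly primitive with surface slope $p$.
\item In some Heegaard solid torus, $K^*$ is a closed braid with at most $p/2$ strands.
\item In some Heegaard solid torus, $K^*$ has wrapping number at most $p$ and winding number at most $p/2$.
\end{enumerate}
\end{theorem}

Condition (3) only restricts how $K^*$ crosses one disk.
In the ball complementary to this disk, $K^*$ may be any tangle.
Hence no counterexample to the Berge conjecture is obtained from the dual of a Berge knot by modifying it inside that ball, however complicated the modification is.

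Two steps of the proof are of independent interest.
The first turns a bound on the wrapping number into an equality.

\begin{theorem}\label{thm:floer}
Let $K$ be a non-trivial knot such that $K(p)$ is a lens space, and let $\gamma$ be a core disjoint from $K^*$.
If the wrapping number of $K^*$ in the exterior of $\gamma$ is at most $p$, then it equals the winding number $d$.
Moreover, $K$ has a minimal genus Seifert surface which meets $\gamma$ in exactly $d$ points.
\end{theorem}

The second extends Gabai's theorem on knots with solid torus surgeries \cite{G1,G2} from planar surfaces to surfaces of any genus.
A \textit{$1$-bridge braid\/} in a solid torus $V$ is the union of an arc in a meridian disk
and an arc which lies on a torus parallel to $\partial V$ and is transverse to the meridians.
We include torus knots and the core among them.

\begin{theorem}\label{thm:solid}
Let $J$ be a knot with non-zero winding number in a solid torus $V$.
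If a class in $H^1(V-J;\mathbb{Z})$ takes the value $p>0$ on the meridian of $J$ and has Thurston norm less than $p$,
then $J$ is a $1$-bridge braid.
\end{theorem}

These two theorems settle Theorem \ref{thm:main} when $d<p-(2g-1)$.
For the knots lying on genus one fibers, however, $d$ can be of the order of $p$, while $p-(2g-1)$ is of the order of $\sqrt{p}$.
There we use the two surfaces of Theorem \ref{thm:floer} to write $K^*$ as a band sum,
in such a way that Theorem \ref{thm:solid} applies to one summand and sutured manifold theory applies to the band.

We do not prove the Berge conjecture.
By Theorem \ref{thm:main}, it is equivalent to an affirmative answer to the next question.

\begin{question}
Can a core of $K(p)$ always be placed so that condition (3) holds?
\end{question}

Section \ref{sec:core} fixes the notation and recalls Greene's theorem.
Theorems \ref{thm:floer} and \ref{thm:solid} are proved in Sections \ref{sec:floer} and \ref{sec:solid}, respectively.
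Section \ref{sec:arc} treats arcs in cable spaces, and Section \ref{sec:split} gives the band sum decomposition.
In Section \ref{sec:list}, we go through Berge's list and complete the proof of Theorem \ref{thm:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dual knots and cores}\label{sec:core}

Let $K$ be a non-trivial knot of genus $g$ such that $L=K(p)$ is a lens space, and put
\[
m=p-(2g-1).
\]
The Thurston norm is denoted by $x$.
We use the following form of the results of \cite[Section 1]{Gr}.

\begin{theorem}[Greene]\label{thm:greene}
We have $m>0$, and $m>\sqrt{3p}$ if $K$ is hyperbolic.
There is a Berge knot $B$ of genus $g$ with $B(p)=L$ such that $B^*$ is homologous to $K^*$.
The class of $K^*$ is $k_0$ times that of a core, where one of the following holds.
\begin{enumerate}
\item[(A)] $B$ has winding number $k_0$ in an unknotted solid torus, which becomes a solid torus after the surgery.
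\item[(B)] $k_0^2+k_0+1\equiv 0$ or $k_0^2-k_0-1\equiv 0 \pmod{p}$.
\item[(C)] $2k_0^2+k_0+1=11p$ and $|k_0|\ge 19$.
\end{enumerate}
\end{theorem}

Here (A) consists of the types I--VI, (B) of the types VII and VIII, and (C) of the sporadic types.
The sporadic pairs $(p,k_0)=(11,-8)$, $(14,-9)$, $(32,13)$, $(37,14)$ are omitted from (C).
Replacing $k_0$ by $\pm k_0^{\pm1}$ modulo $p$, which does not change the knot, they become
$(11,3)$, $(14,3)$, $(32,5)$, $(37,8)$, and these are of types I, I, III, IV.

\begin{lemma}\label{lem:small}
In case \textup{(A)}, $m\ge k_0-1+(p+1)/k_0$ and $m>k_0$.
\end{lemma}

\begin{proof}
By \cite{G1,G2}, $B$ and $B^*$ are closed braids with $k_0$ strands in their solid tori.
So the exterior of $B$ in the solid torus contains two punctured meridian disks $Q$ and $Q'$,
each of Euler characteristic $1-k_0$.
Let $\theta$ be the linking number with $B$.
The class $k_0\theta-p[Q]$ vanishes on the surgery slope and takes the value $k_0$ on the meridian of $B$, so it is $\pm[Q']$.
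Hence
\[
k_0(2g-1+k_0)\le k_0\,x(\theta)\le (p+1)(k_0-1),
\]
which is the first inequality.
Since $m<p$, it forces $p+1>k_0$, and the second follows.
\end{proof}

Let $\gamma$ be a core disjoint from $K^*$.
Put $V=L-\mathrm{int}N(\gamma)$, $T=\partial V$ and $X=V-\mathrm{int}N(K^*)$.
Define
\[
\theta=p\cdot\mathrm{lk}(K^*,\,\cdot\,),\qquad \psi=p\cdot\mathrm{lk}(\gamma,\,\cdot\,).
\]
These generate $H^1(E(K))$ and $H^1(V)$, and we regard both as classes on $X$.
Orient $\gamma$ so that $d=\theta(\gamma)=\psi(K^*)$ is the winding number.
Since $\theta$ and $\psi$ both induce isomorphisms $H_1(L)\to\mathbb{Z}_p$, and $\theta(K^*)\equiv\pm1$,
we have $\gcd(d,p)=1$ and
\begin{equation}\label{eq:cong}
\psi\equiv\varepsilon d\,\theta \pmod{p}
\end{equation}
for some $\varepsilon\in\{1,-1\}$.
Thus $(\theta,\psi)$ identifies $H_1(T)$ with the lattice
\begin{equation}\label{eq:lattice}
\Lambda=\{(ud,y)\mid u,y\in\mathbb{Z},\ y\equiv\varepsilon d^2u \pmod{p}\},
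\end{equation}
which has index $pd$ in $\mathbb{Z}^2$.

Let $\gamma'$ be a core of $V$ with $\psi(\gamma')=1$, and let $k$ be the integer of least absolute value congruent to $\theta(\gamma')$ modulo $p$.
Then $dk\equiv\pm1$ by (\ref{eq:cong}).
The Heegaard torus of $L$ is unique up to isotopy \cite{Bo}, so
\begin{equation}\label{eq:dk}
\{\pm d,\pm k\}=\{\pm k_0,\pm k_0^{-1}\}\quad\text{in $\mathbb{Z}_p$}.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Link Floer homology}\label{sec:floer}

In this section, we prove Theorem \ref{thm:floer}.
We first recall what we need from \cite{Ni,OS}.

Let $C=\widehat{HFL}(L,K^*\cup\gamma)$, with coefficients in $\mathbb{F}=\mathbb{Z}_2$.
It is graded by an affine copy of $H_1(X)$, so $\theta$ and $\psi$ give two integer gradings, defined up to shifts.
The \textit{width\/} of a grading is the difference between its largest and smallest values on the support.
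By Ni's theorem \cite[Theorem 1.1]{Ni}, the widths of $\theta$ and $\psi$ on $C$ are $x(\theta)+p$ and $x(\psi)+p$,
where the norms are taken in $X$.
Similarly, the width of $\theta$ on $\widehat{HFK}(L,K^*)$ is $2g-1+p$.
Because $p>2g-1$, the latter group has exactly one generator in each residue class of $\theta$ modulo $p$ \cite{He,R}.
The group $\widehat{HFK}(L,\gamma)$ has $p$ generators, in consecutive $\psi$-gradings.

Choose one component of the link.
Count the disks which miss the base points of the other component,
and record the multiplicities at the two base points of the chosen one by variables $U_1$ and $U_2$.
After cancellation, we obtain a differential
\[
\partial=\sum_{i,j\ge0}\partial_{ij}U_1^iU_2^j,\qquad \partial_{00}=0,
\]
on $C\otimes\mathbb{F}[U_1,U_2]$.
The map $\partial_{ij}$ shifts the $H_1(X)$-grading by $i-j$ times the meridian of the chosen component,
and has degree $2j-1$ for a relative Maslov grading.
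Setting $(U_1,U_2)=(1,0)$ or $(0,1)$ erases one base point.
The homology of either specialization is the knot Floer homology of the other component, with each generator doubled within its grading.
The two resulting identifications of gradings differ by the homology class of the chosen component.

\begin{lemma}\label{lem:two}
Let $C'$ be the part of $C$ whose gradings lie in one coset of the subgroup generated by the meridian of the chosen component.
Suppose that $C'$ occupies at most two gradings.
If both specializations of $\partial$ are acyclic on $C'$, then $C'=0$.
\end{lemma}

\begin{proof}
Assume that $C'\ne0$.
Then there are two gradings, say $\lambda>0$ meridians apart,
and $\partial_{\lambda0}$ and $\partial_{0\lambda}$ are isomorphisms between them in opposite directions.
Their composite is an automorphism of a finite-dimensional space and has Maslov degree $2\lambda-2$, so $\lambda=1$.
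But the coefficient of $U_1U_2$ in $\partial^2=0$ shows that this composite vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:floer}}]
A meridian disk of $V$ with at most $p$ punctures gives $x(\psi)<p$.
So the width of $\psi$ is less than $2p$.
The meridian of $\gamma$ has $\psi=p$.
Hence the part of $C$ in a fixed $\theta$-grading occupies at most two gradings.
By Lemma \ref{lem:two} for the component $\gamma$, the $\theta$-support of $C$ lies in the union of two translates of the support of $\widehat{HFK}(L,K^*)$,
which differ by $d$.
This gives
\begin{equation}\label{eq:norm}
x(\theta)\le 2g-1+d=p-m+d.
\end{equation}

It also shows that the $\theta$-support contains at most two integers in each residue class modulo $p$.
Therefore the part of $C$ in a fixed $\psi$-grading occupies at most two gradings.
By Lemma \ref{lem:two} for the component $K^*$, the $\psi$-support lies in the union of two sets of $p$ consecutive integers, which differ by $d$.
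Thus $x(\psi)\le d-1$.

Take norm minimizing surfaces without closed components whose boundary curves are coherently oriented on each torus.
The one for $\psi$ has one boundary curve on $T$ and $d$ meridians on $\partial N(K^*)$.
It is connected and has $\chi\ge1-d$, so it is a meridian disk of $V$ with $d$ punctures.
Likewise, by (\ref{eq:norm}), the one for $\theta$ is a Seifert surface of genus $g$ with $d$ punctures.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Knots in solid tori}\label{sec:solid}

In this section, $J$ is a knot with winding number $j>0$ in a solid torus $V$, and $Y$ is its exterior.
Then $Y$ is irreducible and has incompressible boundary.
Let $\theta\in H^1(Y)$ take the value $p>0$ on the meridian of $J$.
Let $G$ be a norm minimizing incompressible surface dual to $\theta$, without closed components,
whose boundary curves are coherently oriented on each torus.

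Choose a meridian disk $D$ of $V$ which meets $J$ minimally, and put $P=D\cap Y$.
Isotope $G$ so that $\partial G$ meets $\partial P$ minimally and no circle of $G\cap P$ bounds a disk in either surface.
Each puncture of $P$ carries $p$ points of $\partial G\cap\partial P$, whose signs agree with the sign of the corresponding point of $J\cap D$.
Every arc of $G\cap P$ joins points of opposite signs.
Hence the points on $\partial D$, which all have the same sign, are negative.

\begin{lemma}\label{lem:ear}
Suppose that $P$ has exactly $j$ punctures.
Then $G\cap P$ consists of $pj$ arcs joining punctures to $\partial D$, which we call \textup{rays}.
There is a puncture whose $p$ rays are mutually parallel in $P$.
\end{lemma}

\begin{proof}
All punctures are positive, so all arcs are rays, and no circle can enclose a puncture.
The rays at a puncture cut $P$ into sectors.
If $j\ge2$, choose among all sectors at all punctures one which contains the least positive number of punctures, and let $h$ be a puncture in it.
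All sectors at $h$ but one lie in the chosen sector and contain fewer punctures, so they contain none.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:solid}}]
We have $-\chi(G)<p$.
The proof of the first claim is the argument of Hayashi and Motegi \cite{HM}.

\begin{claim}
$P$ has exactly $j$ punctures.
\end{claim}

\begin{proof}
Otherwise there is a negative puncture $h$.
Its $p$ arcs are distinct and end on other punctures.
Since $\chi(G)+p>0$, they cut off a disk $\Delta$ from $G$, and $\Delta$ is disjoint from $\partial V$.
Label the punctures $0,1,\dots,r$ in order along $J$, where $h$ has both labels $0$ and $r$.
Going around $\partial\Delta$, the label increases along $\partial G$ and decreases along every arc of $G\cap P$.
An arc of $G\cap P$ inside $\Delta$ has different labels at its ends, and so one of the two disks which it cuts off has the same property.
Thus we may assume that the interior of $\Delta$ misses $P$.

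Now each side of $\Delta$ on $\partial G$ raises the label by one, and each side on $P$ lowers it by at least one.
So all sides on $\partial G$ run from $i$ to $i+1$ for a fixed $i$, that is, $\Delta$ is bounded by a Scharlemann cycle.
If there is only one such side, then $\Delta$ reduces $|J\cap D|$.
If there are more, then a neighborhood of the union of $D$, $\Delta$ and the arc of $J$ from $i$ to $i+1$ is a punctured lens space in $V$.
Both are impossible.
\end{proof}

The rest follows the idea of Gabai \cite{G1}.
Cut $V$ along $D$ to get a ball $D\times[0,1]$ containing $j$ arcs of $J$.
The rays cut $G$ into faces.
A \textit{corner\/} is an arc of $\partial G$ which runs along one of these $j$ arcs, so there are $pj$ corners.
If a face $f$ has $c(f)\ge1$ corners, then
\[
\sum_f\,(c(f)-\chi(f))=-\chi(G)<p.
\]
Call $f$ a \textit{square\/} if it is a disk with one corner.
Any other face has $c(f)-\chi(f)\ge c(f)/2$.
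Hence fewer than $2p$ corners belong to faces which are not squares.

Let $h$ be the puncture given by Lemma \ref{lem:ear}.
It cuts $\partial G\cap\partial N(J)$ into $p$ arcs, each running once along $J$.
On one of them, all corners but at most one belong to squares.
Consecutive squares are joined along rays, and the first and last rays are parallel, as both are at $h$.
Thus we obtain an embedded band which carries $j-1$ of the arcs of $J$ onto $\partial V$, transversely to the meridians.

If the remaining arc were knotted in the ball, then $Y$ would contain the exterior of a non-trivial knot, with incompressible boundary,
whose meridian is that of $J$.
The norm of $\theta$ on this submanifold would be at least $p$, a contradiction.
So the remaining arc is unknotted.
It can be moved to the union of an arc in $\partial D\times[0,1]$, disjoint from the other $j-1$ arcs, and a chord of $D\times\{1\}$.
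Therefore $J$ is a $1$-bridge braid.
\end{proof}

\begin{lemma}\label{lem:level}
Let $k$ be the integer of least absolute value which is congruent modulo $p$ to the value of $\theta$ on a core of $V$.
If $x(\theta)<p-|k|$, then $J$ is a torus knot in $V$.
If moreover $j\ge2$, then $\theta$ takes the value $k$ on the exceptional fiber of $Y$, and $(j-1)|k|\le x(\theta)$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:solid}, $J$ is the union of an arc $\sigma$ on a torus $T'$ and a chord in a meridian disk bounded by a curve on $T'$.
The chord cuts this disk into two halves.
They form a meridian system of the handlebody which is the exterior of the chord inside $T'$.
Let $a$ and $b$ be the dual generators.
Both are cores of $V$, and $ab^{-1}$ is a meridian of $J$.
The interior of $\sigma$ reads a positive word $W$ of length $j-1$ in $a$ and $b$.

Up to a collar, $Y$ is obtained from the handlebody by adding a $2$-handle along the boundary of a neighborhood of $\sigma$ in $T'$.
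So, after interchanging $a$ and $b$ if necessary,
\[
\pi_1(Y)=\langle a,b\mid Wab^{-1}W^{-1}a^{-1}b\rangle.
\]
The abelianized Fox derivative of the relator with respect to $a$ is $b^{-1}(b-1)$ times the sum of the $j$ initial subwords of $W$, the empty one included.
This sum is therefore the Alexander polynomial of $Y$, and its $j$ monomials are distinct.
By McMullen's inequality \cite{Mc}, every subword of $W$ has $|\theta|\le x(\theta)<p-|k|$.
Since $\theta(a)$ and $\theta(b)$ are distinct and congruent to $k$, only one letter can occur in $W$, and $\theta$ takes the value $k$ on it.
Then $\sigma$ misses one of the half disks, across which the chord can be pushed onto $T'$.
The letter which occurs is the exceptional fiber, and $|\theta(W)|=(j-1)|k|$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Arcs in cable spaces}\label{sec:arc}

Let $Y$ be the exterior of a torus knot $J$ with winding number $j\ge1$ in a solid torus $V$.
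It contains an essential annulus $A$ joining its two boundary tori, and a punctured meridian disk $P$ meeting $A$ in $j$ arcs.
A \textit{diagonal\/} is an arc in $P-A$ which joins the two boundary tori.
If $j\le2$, then every diagonal is isotopic to a spanning arc of $A$.

Let $\tau$ be any arc joining the two boundary tori, and let $b$ be its meridian.
The manifold $Y_0=Y-\mathrm{int}N(\tau)$ with the single suture $b$ is a taut sutured manifold,
and $b$ cuts $\partial Y_0$ into two once-punctured tori.
We need the following special case of a theorem of Taylor \cite[Theorem 10.7]{Ta}, which builds on Scharlemann's work \cite{Sc}.
The alternative in that theorem which gives a lens space summand of $Y$ cannot occur here.

\begin{theorem}[Taylor]\label{thm:taylor}
Let $Q\subset Y_0$ be an orientable surface which meets $b$ and has no sphere or disk component disjoint from $b$.
Then one of the following holds.
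\begin{enumerate}
\item $Q$ is compressible, or there is a disk, with interior disjoint from $Q$, whose boundary is the union of an arc in $Q$ and a subarc of $b$.
\item $-2\chi(Q)\ge|Q\cap b|$.
\item For any non-zero $y\in H_2(Y,\partial Y)$, the arc $\tau$ can be properly isotoped off a surface which represents $\pm y$ and begins a taut hierarchy of $Y$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:arc}
Let $G\subset Y$ be an oriented surface without closed components whose boundary curves are essential in $\partial Y$.
Suppose that $G$ meets $N(\tau)=D^2\times\tau$ in $n\ge1$ coherently oriented bands, given by parallel chords of $D^2$.
If $-\chi(G)<2n$, then $\tau$ is isotopic to a diagonal, possibly with a local knot tied in it.
\end{proposition}

\begin{proof}
Among all such surfaces, choose $G$ with $n$ least, and then with $\chi(G)$ greatest.
No component of $G$ is a disk.
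Put $Q=G\cap Y_0$.
Then $|Q\cap b|=2n$ and $-\chi(Q)=-\chi(G)-n<n$, so (2) of Theorem \ref{thm:taylor} fails.

By the choice of $G$, the surface $Q$ is incompressible.
Suppose that there is a disk of the second kind in (1).
Since $Q$ is two-sided, its subarc of $b$ joins consecutive points of opposite signs, and these are the ends of an outermost chord.
So the disk extends to a compressing disk for $G$ whose boundary crosses an outermost band once.
The compression creates no closed component, raises $\chi(G)$ by two and removes one band.
If $n>1$, this contradicts the choice of $n$.
If $n=1$, it gives a surface with $\chi>0$, which is impossible.

Thus (3) holds.
Essential surfaces in $Y$ are vertical or horizontal.
By taking $y=[A]$ and $y=[P]$, we find surfaces in $Y_0$ which are isotopic in $Y$ to $A$ and to $P$, and we give them the same names.
Isotope them in $Y_0$ so that they meet minimally.

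If they do not meet minimally in $Y$, then there is a product region between a piece of $A$ and a piece of $P$ \cite[Proposition 5.4]{Wa}.
It must contain $\tau$, and so it meets both boundary tori.
Then it is a ball lying along a rectangle in $A$, and $\tau$ is a spanning arc of $A$ up to a local knot.
Otherwise, $A\cup P$ cuts $Y$ into the product of a polygon and an interval, and $\tau$ joins two of its side faces.
Up to a local knot, $\tau$ is a diagonal.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Splitting the dual knot}\label{sec:split}

We return to the notation of Section \ref{sec:core}.
In this section and the next, until the proof of Theorem \ref{thm:main}, we assume that $K$ is hyperbolic, that $K^*$ has wrapping number at most $p$ in $V$, and that
\begin{equation}\label{eq:range}
m\le d\le p/2.
\end{equation}

%%%%%%%%%
\subsection{Edges}

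Let $P$ and $F$ be the punctured meridian disk and the punctured Seifert surface in $X$ given by Theorem \ref{thm:floer}.
By Lemma \ref{lem:ear}, there is a rectangle in $P$ which contains all $p$ rays at one puncture.
One of its sides is an interval $I\subset\partial P$ containing $p$ consecutive points of $\partial F$.

Push $K^*$ along this rectangle until a short subarc passes through $T$.
This subarc is boundary parallel in $N(\gamma)$.
The rest of $K^*$ is an arc $\alpha$ in $V$, whose end points lie near $I$, one on each side.
The exterior $X_0$ of $\alpha$ in $V$ is obtained from $X$ by removing a neighborhood of the rectangle.
The surface $F_0=F\cap X_0$ is $F$ cut along $p$ rays, so (\ref{eq:norm}) gives
\begin{equation}\label{eq:F0}
-\chi(F_0)\le d-m.
\end{equation}
Its boundary consists of $p$ arcs running once along $\alpha$, and $p$ arcs on $T$ joining the end points of $\alpha$.
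We call the latter \textit{edges}.
They are the arcs into which $I$ cuts $\partial F\cap T$.

Write $T=\mathbb{R}^2/\Lambda$ with coordinates $(\theta,\psi)$.
We may assume that $\partial F\cap T=\{\theta\in\mathbb{Z}\}$, that $\partial P\cap T=\{\psi\in\mathbb{Z}\}$, and that $I=[0,p-1]\times\{0\}$.
The edge which leaves $(s,0)$ upward is closed up along $I$ to a simple loop.
Its \textit{class\/} is the element $v\in\Lambda$ with the least $\psi(v)>0$ such that
\[
0\le s-\theta(v)\le p-1.
\]
Edges of the same class are parallel.
The \textit{weight\/} of a class is the number of its edges, which is at most $p-|\theta(v)|$.
The next lemma is a form of the three gap theorem \cite{Sl}.

\begin{lemma}\label{lem:gap}
There are classes $v_1$ and $v_2$ with $\theta(v_1)\theta(v_2)<0$ such that $v_i$ has weight $p-|\theta(v_i)|>0$
and all remaining edges have class $v_1+v_2$.
No edge has a class with $\theta=0$.
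\end{lemma}

\begin{proof}
Since $2d\le p$, one of $s\pm d$ lies in $[0,p-1]$.
So every class has $\psi<p$, and then $\theta\ne0$ by (\ref{eq:lattice}).

Let $v_1$ minimize $\psi>0$ among the elements of $\Lambda$ with $0<\theta<p$, and let $v_2$ do so among those with $-p<\theta<0$.
If $s\ge\theta(v_1)$ and the edge at $s$ has class $v\ne v_1$, then $\theta(v)<0$, and $v_1-v$ contradicts the choice of $v_1$.
Thus $v_1$ has the stated weight, and similarly for $v_2$.
In particular, $\theta(v_1-v_2)\ge p$.
The edges are disjoint arcs in the once-punctured torus $T-I$, so any other class is $\pm v_1\pm v_2$.
It must be $v_1+v_2$.
\end{proof}

%%%%%%%%%
\subsection{The band sum}

Fix a class $v$ of weight $w$, and put
\[
n=p-w,\qquad u=\theta(v)/d,\qquad j=d-\psi(v).
\]
Let $J$ be the knot in $V$ obtained by closing up $\alpha$ with an edge of class $v$, and let $Y$ be its exterior.
In $\partial F_0$, the edges are traversed downward.
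So $\psi(J)=j$, and $K^*$ is a band sum of $J$ and a curve of class $v$ on $T$.
The band runs along an arc $\tau$ which joins $\partial N(J)$ to $T$, and $X_0=Y-\mathrm{int}N(\tau)$.

\begin{proposition}\label{prop:split}
Suppose that $j\ne0$ and that both $w$ and $n$ exceed $d-m$.
\begin{enumerate}
\item The class $\theta$ extends from $X_0$ to a class $\theta_J$ on $Y$ with $x(\theta_J)\le n+d-m<p$.
In particular, $J$ is a $1$-bridge braid.
\item If $J$ is a torus knot, then, up to a homeomorphism of the pair $(L,K^*)$, we may assume that $\tau$ is a diagonal.
\item If $|j|\le2$, then $K^*$ is $1$-bridge.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The meridian $b$ of $\tau$ bounds a thin disk in $T$ which contains the end points of $\alpha$ and the $w$ edges of class $v$.
Each of the other $n$ edges crosses $b$ twice.
The $n$ crossings near one end of $\alpha$ are consecutive on $b$ and have one sign, and those near the other end have the other sign.
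Join them by $n$ parallel, coherently oriented bands in $N(\tau)$.
This extends $F_0$ to an oriented surface $G\subset Y$, and (\ref{eq:F0}) gives
\[
-\chi(G)\le n+d-m.
\]

The boundary of $G$ crosses the meridian of $J$ in $p$ points of the same sign.
Each curve of $\partial G\cap T$ represents a non-empty sum of elements $v-v'$, where $v'$ ranges over the other classes of edges.
By Lemma \ref{lem:gap}, these elements are linearly independent, so the curve is essential.
As $j\ne0$, no component of $G$ is a disk.
Let $\theta_J$ be dual to $G$.
Since $w>d-m$, its norm is less than $p$, and Theorem \ref{thm:solid} applies.

(2) Since $n>d-m$, we have $-\chi(G)<2n$.
By Proposition \ref{prop:arc}, $\tau$ is a diagonal up to a local knot.
If the local knot is non-trivial, then its exterior $N$ is a submanifold of $X_0\subset E(K)$ with meridian $b$.
Since $\theta(b)=0$, the torus $\partial N$ is not boundary parallel in $E(K)$.
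As $K$ is hyperbolic, $\partial N$ compresses, and the union of $N$ and a neighborhood of the compressing disk is a ball in $E(K)$.
The disk is bounded by $b$ \cite{GL}.
Untying the local knot replaces $N$ by a solid torus with longitude $b$, and so replaces this ball by a ball.
Hence it does not change the pair $(L,K^*)$.

(3) A closed braid with at most two strands is a torus knot.
By (2), we may assume that $\tau$ is a spanning arc of the annulus $A$.
Then $A\cap X_0$ is a disk whose boundary runs once along $\alpha$.
Thus $\alpha$ is boundary parallel in $V$, and $K^*$ is $1$-bridge.
\end{proof}

When $|j|\ge3$, the diagonal need not lie in $A$.
In that case, we pass to the other core.

\begin{lemma}\label{lem:wrap}
Suppose that $J$ is a torus knot with $|j|\ge2$ and that $\tau$ is a diagonal.
Then the exceptional fiber $\gamma'$ of $Y$ can be placed off $N(\tau)$ so that the wrapping number of $K^*$ in the exterior of $\gamma'$ is at most
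\[
|u|+|\theta(\gamma')-u|+p-\frac{p}{|j|}.
\]
\end{lemma}

\begin{proof}
Write $V-\gamma'=T\times(0,1]$.
We may assume that $v$ is a linear curve in $T\times\{1\}$, and that $J$ is a linear curve of class $\kappa\in\Lambda$ in $T\times\{1/2\}$.
In its meridian disk, $\tau$ separates the other $|j|-1$ points of $J$ into two sets, one of which has $i\le(|j|-1)/2$ elements.
So we may take $\tau$ to consist of two radial segments and an arc in a meridian of $T\times\{1/4\}$ which passes under these $i$ strands.
The length of this arc is slightly more than $i/|j|$ times that of the meridian.

Let $c\subset T$ be a linear meridian of $\gamma$.
The union of $c\times(0,1]$ and a meridian disk of $N(\gamma)$ gives a meridian disk $D'$ of the exterior of $\gamma'$.
It meets a linear curve of class $y\in\Lambda$ in $|\theta(y)|/d$ points.
The algebraic intersection number of $D'$ with $K^*$ is $p\cdot\mathrm{lk}(\gamma',K^*)=\theta(\gamma')$, so $u+\theta(\kappa)/d=\theta(\gamma')$.
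Thus $D'$ meets $v$ and $J$ in $|u|$ and $|\theta(\gamma')-u|$ points.

Finally, $c$ meets a meridian of $V$ in $p$ equally spaced points.
After a translation of $c$, the disk $D'$ meets $\tau$ in at most $pi/|j|$ points.
It then meets the two sides of the band in at most $2pi/|j|\le p-p/|j|$ points.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Berge's list}\label{sec:list}

In this last section, we choose the class $v$ in each case of Theorem \ref{thm:greene}.

%%%%%%%%%
\subsection{Knots on genus one fibers and sporadic knots}

\begin{lemma}\label{lem:weight}
Let $v=(ud,d-j)$ be a primitive element of $\Lambda$ with $u\ne0$ and $j<d$.
Then at least $p-|u|d-2|j|p/d$ edges have class $v$.
\end{lemma}

\begin{proof}
By symmetry, we may assume that $u>0$.
Put $\eta=p-pd/\psi(v)$, so that $\eta\le|j|p/d$.
Let $s$ be one of the $p-ud$ integers in $[ud,p-1]$, and suppose that the edge at $s$ has class $v'\ne v$.
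Then $0<\psi(v')<\psi(v)$.
Since $v$ is primitive and $\Lambda$ has index $pd$,
\[
|\theta(v)\psi(v')-\theta(v')\psi(v)|\ge pd.
\]
Hence either $\theta(v')>p-\eta$ or $\theta(v)-\theta(v')>p-\eta$.
Because $0\le s-\theta(v')\le p-1$, we have $s>p-\eta$ in the first case and $s-ud<\eta-1$ in the second.
Each condition is satisfied by at most $|j|p/d$ values of $s$.
\end{proof}

\begin{proposition}\label{prop:BC}
In cases \textup{(B)} and \textup{(C)}, $K^*$ is $1$-bridge.
\end{proposition}

\begin{proof}
We will find a primitive element $v=(ud,d-j)$ of $\Lambda$ with $u\ne0$ and $|j|\in\{1,2\}$ such that
\begin{equation}\label{eq:goal}
(|u|+1)d+\frac{2|j|p}{d}<p+m.
\end{equation}
Then $w>d-m$ by Lemma \ref{lem:weight}, and $n\ge|u|d>d-m$.
So the conclusion follows from Proposition \ref{prop:split}(3).
Note that $2p/d\le2p/m<m$ by Theorem \ref{thm:greene}, and that $v$ is primitive whenever $|u|=1$.

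In case (B), (\ref{eq:dk}) gives $d^2\equiv\pm d\pm1\pmod{p}$ for some choice of signs.
By (\ref{eq:lattice}), there is $v$ with $|u|=|j|=1$.
Then (\ref{eq:goal}) holds, since $2d\le p$.

In case (C), we have $p\ge64$, $m>13$ and $3|k_0|\le p$.
First, assume that $d\equiv\pm k_0^{-1}$.
Then $d^2\equiv\pm d-2$, so there is $v$ with $|u|=1$ and $|j|=2$.
The function $2d+4p/d$ is convex in $d$, and it is less than $p+m$ at both $d=m$ and $d=p/2$.
Hence (\ref{eq:goal}) follows from (\ref{eq:range}).

Next, assume that $d\equiv\pm k_0$, so that $d=|k_0|$.
Let $e$ be the sign of $k_0$, and put $u=-2e\varepsilon$.
Then
\[
\varepsilon d^2u-(d+e)=-11ep.
\]
Thus $v=(ud,d+e)$ lies in $\Lambda$, and $v/2$ does not, because $11$ is odd.
So $v$ is primitive, with $|u|=2$ and $|j|=1$.
Since $3d\le p$, (\ref{eq:goal}) holds.
\end{proof}

%%%%%%%%%
\subsection{Knots in solid tori}

\begin{proposition}\label{prop:A}
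In case \textup{(A)}, $K^*$ is $1$-bridge.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:small} and (\ref{eq:range}), $k_0<m\le d\le p/2$.
Hence $|k|=k_0<m$ by (\ref{eq:dk}).
The same lemma gives $|k|d>p+1$.
Since $kd\equiv\pm1\pmod{p}$, we have $|k|d\ge2p-1$.
Together with $d\le p/2$, this shows that $|k|\ge5$, because $4d\ne2p-1$.
In particular, $p\ge12$.
Also, every class of edges satisfies $|u|<p/d<|k|$.

\begin{claim}
There is a class $v$ with $w\ge d$ and $n\ge d$ such that either $uk>0$, or $|u|=1$ and $n=d$.
\end{claim}

\begin{proof}
In Lemma \ref{lem:gap}, write $\theta(v_i)=u_id$, and number the classes so that $u_1k>0$.
If $|u_1|d\le p-d$, take $v=v_1$.
If $|u_2|=1$, take $v=v_2$.
In the remaining case, $v=v_1+v_2$ has weight $(|u_1|+|u_2|)d-p>d$.
Here $u_1+u_2\ne0$, and $|u_1|$ is the largest integer less than $p/d$, so $|u_2|<|u_1|$.
Thus $u=u_1+u_2$ has the sign of $k$, and $n\ge p-|u_2|d\ge d$.
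\end{proof}

Evaluating $\theta$ on the relation $[K^*]=[J]+v$ in $H_1(L)$, we get
\begin{equation}\label{eq:jk}
jk+ud\equiv\pm1\pmod{p}.
\end{equation}
Since $2\le d\le|u|d\le p-d$, it follows that $j\ne0$.
So Proposition \ref{prop:split} applies, and we are done if $|j|\le2$.

Assume that $|j|\ge3$.
We have
\[
x(\theta_J)\le n+d-m\le p-m<p-|k|.
\]
By Lemma \ref{lem:level}, $J$ is a torus knot, the exceptional fiber $\gamma'$ has $\theta(\gamma')=k$, and
\begin{equation}\label{eq:bound}
|jk|\le x(\theta_J)+|k|<n+d\le p.
\end{equation}
By Proposition \ref{prop:split}(2), we may assume that $\tau$ is a diagonal.

We claim that $|j|\,(|u|+|k-u|)\le p$.
If $uk>0$, then $|u|+|k-u|=|k|$, and this follows from (\ref{eq:bound}).
Otherwise $|u|=1$ and $n=d$.
Then (\ref{eq:bound}) gives $|jk|\le2d-1$, and (\ref{eq:jk}) gives $|jk|\le p-d+1$.
Hence $3|jk|\le2p+1$.
Since $|k|\ge5$ and $p\ge12$,
\[
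|j|\,(|k|+2)\le\frac{7}{5}\cdot\frac{2p+1}{3}\le p,
\]
as claimed.

By Lemma \ref{lem:wrap}, $K^*$ has wrapping number at most $p$ in the exterior of the core $\gamma'$, and its winding number there is $|k|$.
Apply Theorem \ref{thm:floer} to $\gamma'$.
Then $\theta$ has norm at most $p-m+|k|<p$ in the exterior of $K^*\cup\gamma'$.
By Theorem \ref{thm:solid}, $K^*$ is a $1$-bridge braid in the exterior of $\gamma'$, and so it is $1$-bridge in $L$.
\end{proof}

%%%%%%%%%
\begin{proof}[Proof of Theorem \textup{\ref{thm:main}}]
Assume (1).
By \cite[Theorem 2]{Be}, $K^*$ is the union of two arcs lying in meridian disks $D_1$ and $D_2$ of the two Heegaard solid tori,
where $\partial D_1$ and $\partial D_2$ meet in $p$ points.
Push the arc in $D_1$ onto the shorter of the two subarcs of $\partial D_1$ between its end points.
This presents $K^*$ as a closed braid with at most $p/2$ strands in the solid torus containing $D_2$.
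Thus (2) holds, and clearly (2) implies (3).

Assume (3).
If $K$ is not hyperbolic, then (1) follows from \cite{BL,Mo,W,Wu}.
So suppose that $K$ is hyperbolic.
If $d<m$, then $x(\theta)<p$ by (\ref{eq:norm}), and $K^*$ is $1$-bridge by Theorem \ref{thm:solid}.
If $d\ge m$, then $K^*$ is $1$-bridge by Propositions \ref{prop:BC} and \ref{prop:A}.
Therefore $K$ is doubly primitive with surface slope $p$ \cite{Be}, and it is a Berge knot \cite{Gr}.
\end{proof}

\end{document}
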